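\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\begin{center}
{\Large Dressed charged particles and radiation\\[1mm] in spacetimes of arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\tableofcontents

\begin{abstract}
\noindent
The Maxwell--Lorentz theory of a point charge is known to rearrange into a dressed particle and radiation in four and six dimensions.
We carry out this rearrangement in every dimension $d\ge4$, even or odd.
We show that the energy-momentum of the retarded field of a smeared charge is the sum of four terms: the momentum of explicit local counterterms, a finite Lorentz-covariant bound momentum, the radiated momentum, and a remainder which vanishes with the size of the charge.
We find the bound momentum in closed form, as an average over null directions.
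For even $d$ it is a polynomial in the velocity and its derivatives.
For odd $d$ it contains a double integral over the past with the kernel $\ln(\sqrt x+\sqrt y)$, and the energy-momentum balance holds at every instant despite the failure of Huygens' principle.
We deduce that, in odd dimensions $d\ge5$, a uniformly moving charge which has ever been accelerated carries a strictly positive excess of rest energy.
After a net change of velocity this excess decays with proper time as $s^{3-d}$.
The balance equation also holds for $d=3$.
\end{abstract}

\section{INTRODUCTION}

Dirac's equation of motion for a radiating electron \cite{Dirac} received its clearest interpretation from Teitelboim \cite{Teitelboim}.
The stress-energy tensor of the retarded field has one part which escapes to infinity and another which stays with the source.
The first part carries the radiated momentum ${\cal P}$.
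The second, after renormalization, adds a finite bound momentum $p_{\rm b}$ to the mechanical momentum $p_{\rm m}$.
The equation of motion in an external force $f$ then reads
\begin{equation}
\frac{d}{ds}\left(p_{\rm m}+p_{\rm b}\right)+\frac{d{\cal P}}{ds}=f\,.
\label{balance}
\end{equation}
Kosyakov \cite{Kosyakov2018} calls the object with momentum $p_{\rm m}+p_{\rm b}$ a dressed particle, and regards the rearrangement of the bare particle and field into a dressed particle and radiation as a principal manifestation of self-interaction.

In \cite{Kosyakov2018} the rearrangement is carried out for $d=4$ and, following \cite{Kosyakov1999}, for $d=6$.
Two obstacles to going further are pointed out there, in Sec.~3.2.
The method used for $d=6$ breaks down for $d\ge8$, and odd dimensions are set aside because the field depends on the whole past of the source.
The purpose of this paper is to remove both obstacles by a single argument.

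\subsection{Self-interaction beyond four dimensions}

The self-force and the radiation have both been studied in general dimension.
Regularized self-forces were analyzed by Gal'tsov \cite{Galtsov2002} and by Kazinski, Lyakhovich and Sharapov \cite{KLS}, and their divergent parts are known to be Lagrangian \cite{KLS,GaltsovSpirin2}.
Birnholtz and Hadar \cite{BirnholtzHadar} found a multipole action for radiation reaction.
Harte, Taylor and Flanagan \cite{HTF} derived the self-force for all $d\ge3$ from the mechanics of extended bodies.
The radiation rate is known for all even $d$ \cite{Kosyakov2018,MM1}.
Gal'tsov and Khlopunov \cite{GaltsovKhlopunov} applied Teitelboim's definition of radiation in odd dimensions.

Less is known about the bound momentum, which links these two quantities.
For $d=6$ it is fixed by the requirement that the self-force be orthogonal to the velocity \cite{Kosyakov1999}.
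Mironov and Morozov \cite{MM2} showed that this requirement leaves coefficients undetermined for $d\ge8$.
Gal'tsov and Spirin \cite{GaltsovSpirin1,Galtsov2010} stressed that the missing term should instead be computed as the finite part of the bound field momentum.
Galakhov \cite{Galakhov} tabulated the self-force and the corresponding total-derivative term in several even dimensions, using symbolic computation.

As for odd dimensions, Yaremko \cite{Yaremko} separated the field momentum into bound and radiative parts for $d=3$.
Shuryak, Yee and Zahed \cite{SYZ} checked numerically, for synchrotron motion in $d=3$, that the work of the self-force matches the radiated power.
We are not aware of a closed formula for $p_{\rm b}$ valid for all even $d$, nor of any expression for it in odd $d\ge5$.

\subsection{The bound momentum in arbitrary dimension}
\label{results}

Let $z$ be a smooth timelike world line which is straight before some instant $t_0$.
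Choose a Lorentz frame, put $k=(1,{\bf n})$ with ${\bf n}^2=1$, and denote the mean over ${\bf n}$ by $\av{\ }$.
For each $k$, the variable $u=k\cdot z$ increases along the world line and can serve as its parameter.
We define the vectors
\begin{equation}
J=J_0=\frac{dz}{du}=\frac{v}{k\cdot v}\,,
\qquad
J_i=\frac{d^iJ}{du^i}\,.
\label{J}
\end{equation}
All averages are taken at a fixed point of the world line.
We write $d=2q+2$ or $d=2q+3$, according to the parity of $d$, and put
\begin{equation}
g=\frac{e^2\,\Omega_{d-2}}{(2\pi)^{d-1}}\,,
\qquad
\gamma=\frac{\pi}{2}\,g\,,
\end{equation}
where $\Omega_{d-2}$ is the area of the unit $(d-2)$-sphere.

Smear the charge over a ball of size $\epsilon$ with a smooth, spherically symmetric profile.
Let $P_\epsilon(t)$ be the total energy-momentum of its retarded Maxwell field at time $t$.
Our main result is that, for every $d\ge4$,
\begin{equation}
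P_\epsilon=p_{\rm c}+p_{\rm b}+{\cal P}+O(\epsilon)\,.
\label{main}
\end{equation}
The remainder and its time derivative are $O(\epsilon)$ uniformly on bounded time intervals.
Here ${\cal P}$ is the radiated momentum in Teitelboim's sense.
The term $p_{\rm c}$ contains all divergences, and is the Noether momentum of an explicit local action.

For even $d$ the bound momentum is
\begin{equation}
p_{\rm b}=(-1)^q\gamma\av{J_{2q-1}-k\sum_{i=0}^{q-1}(-1)^i J_i\cdot J_{2q-1-i}}.
\label{p-even}
\end{equation}
For odd $d$ it is
\begin{equation}
p_{\rm b}=g\av{\beta+\Pi_*},
\qquad
\beta=(-1)^q\Bigl[LJ_{2q}-k\sum_{i=0}^{q}(-1)^i J_i\cdot LJ_{2q-i}\Bigr]+kB\,,
\label{p-odd}
\end{equation}
where
\begin{align}
LJ_i(u)&=\int_0^\infty dx\,\ln\frac{x}{\ell}\;J_{i+1}(u-x)\,,
\label{L}\\
B(u)&=\int_0^\infty dx\int_0^\infty dy\,
\ln\frac{\sqrt x+\sqrt y}{\sqrt\ell}\;J_{q+1}(u-x)\cdot J_{q+1}(u-y)\,.
\label{B}
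\end{align}
The length $\ell$ is an arbitrary renormalization scale, and $\Pi_*$ is a local term defined in Eq.~(\ref{star}).
In both cases $p_{\rm b}$ is independent of the charge profile and of the chosen frame.
The balance (\ref{balance}) follows from (\ref{main}).

These are statements about the field of an arbitrary given world line, and about the limiting form of the equation of motion.
As in \cite{Teitelboim,Kosyakov2018}, we do not study the convergence of solutions of the regularized equation.

\subsection{Plan of the paper}

In Sec.~\ref{null} we show that, even at finite $\epsilon$, the self-force is an average over $k$ of expressions involving a single convolution in $u$.
This step combines Abraham's rigid charge \cite{Spohn} with the classical decomposition of the Green's function into plane waves \cite{John}.
It makes the limit $\epsilon\to0$ elementary.
Sections \ref{even} and \ref{odd} separate the finite part into bound and radiated momenta for even and odd $d$, and draw some consequences.

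We use the metric ${\rm diag}\,(1,-1,\ldots,-1)$, set the speed of light to 1, and work in Heaviside units:
\[
\Box A^\mu=j^\mu,\qquad
\Theta^{\mu\nu}=F^{\mu\alpha}F_\alpha{}^{\nu}+\tfrac14\,\eta^{\mu\nu}F_{\alpha\beta}F^{\alpha\beta},\qquad
\partial_\nu\Theta^{\mu\nu}=-F^{\mu\nu}j_\nu\,.
\]
A dot denotes differentiation with respect to the proper time $s$, and $v=\dot z$, $a=\dot v$, $V=dz/dt$.
A prime denotes the derivative of a function with respect to its argument, which is $u$ for quantities on the world line.
The subscript ``in'' refers to the initial uniform motion.

\section{SELF-INTERACTION IN NULL-PLANE VARIABLES}
\label{null}

We begin with two simple facts.
First, $k\cdot J=1$, so that $k\cdot J_i=0$ for $i\ge1$.
A vector orthogonal to $k$ has a nonpositive square, which vanishes only if the vector is parallel to $k$.

Second, the definition (\ref{J}) makes sense for any future-directed null vector $k$.
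Under $k\to\lambda k$ we have
\begin{equation}
u\to\lambda u\,,\qquad J_i\to\lambda^{-i-1}J_i\,.
\label{scaling}
\end{equation}
If a function $X(k)$ is homogeneous of degree $2-d$, then $\av X$ does not depend on the frame.
Indeed, take a future-directed timelike vector $w$ and a test function $h$ on $(0,\infty)$.
In any frame,
\begin{equation}
\int\frac{d^{d-1}k}{k^0}\,X(k)\,h(k\cdot w)=\Omega_{d-2}\av X\int_0^\infty\frac{d\omega}{\omega}\,h(\omega)\,,
\label{invariance}
\end{equation}
and the measure on the left is Lorentz invariant.

\subsection{Radiation}

We first express the known far field \cite{Kosyakov2018,GaltsovKhlopunov} in terms of $J$.
Put $\alpha=(d-2)/2$.
Let $\chi_\nu(\xi)=\xi_+^{\nu}/\Gamma(\nu+1)$ be the usual family of distributions, with $\chi_\nu'=\chi_{\nu-1}$ and $\chi_{-1}=\delta$.
The retarded Green's function is $\theta(x^0)\chi_{-\alpha}(x^2)/(2\pi^\alpha)$.

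Take $x=y+rk$, with $y$ near a given point of the world line and $r$ large.
Then $(x-z)^2=2r\xi$, where
\[
\xi=k\cdot(y-z)+\frac{(y-z)^2}{2r}\,.
\]
Subtracting the potential of a charge which continues its initial motion forever, we have
\begin{equation}
A-A_{\rm in}=\frac{e}{2(2\pi r)^\alpha}\int dt\,\theta(x^0-t)
\left[V\chi_{-\alpha}(\xi)-V_{\rm in}\,\chi_{-\alpha}(\xi_{\rm in})\right].
\end{equation}
Only a bounded range of $t$ contributes, uniformly in $r$.
On this range $d\xi/dt=-k\cdot V+O(1/r)$ is negative, and the same is true of $\xi_{\rm in}$.
We insert a smooth cutoff in $t$ and use $\xi$ and $\xi_{\rm in}$ as integration variables.
This shows that the integral is a smooth function of $y$ and $1/r$ up to $1/r=0$, where it equals
$\int du\,\chi_{-\alpha}(k\cdot y-u)\,(J-J_{\rm in})$.

Since $F_{\rm in}=O(r^{2-d})$, differentiation with respect to $y$ gives
\begin{equation}
F(z+rk)=\frac{e}{2(2\pi r)^\alpha}\left[k\wedge N+o(1)\right],
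\qquad N=\chi_{-\alpha}*J_1\,,
\label{far}
\end{equation}
where the convolution is taken in $u$.
Explicitly,
\begin{equation}
N=J_q\quad(d=2q+2)\,,
\qquad
N=\frac{1}{\sqrt\pi}\int_0^\infty\frac{dx}{\sqrt x}\,J_{q+1}(u-x)\quad(d=2q+3)\,.
\label{N}
\end{equation}
In both cases $k\cdot N=0$, and $N$ is homogeneous in $k$ of degree $-d/2$.

The leading part of the stress-energy tensor at $x=z(s)+rk$ is therefore
\begin{equation}
\Theta_{\rm II}^{\mu\nu}=-\frac{\gamma}{\Omega_{d-2}}\,\frac{N^2\,k^\mu k^\nu}{r^{d-2}}\,.
\label{ThetaII}
\end{equation}
In terms of $R=x-z(s)$, this tensor has the form $R^\mu R^\nu h(s,R)$, with $h$ homogeneous of degree $-d$ in $R$.
The retarded variables obey $R\cdot\partial s=0$, $(R\cdot\partial)R=R$, and $\partial\cdot R=d-1$.
Hence $\partial_\mu\Theta_{\rm II}^{\mu\nu}=0$ off the world line.
In addition, $k_\mu\Theta_{\rm II}^{\mu\nu}=0$, and $\Theta-\Theta_{\rm II}=o(r^{2-d})$.
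Thus (\ref{ThetaII}) meets all four conditions by which radiation is defined in Sec.~3.1.1 of \cite{Kosyakov2018}.

On a hyperplane $x^0=t$ the volume element is $r^{d-2}\,du\,d\Omega$.
The integral of $\Theta_{\rm II}^{\mu0}$ over this hyperplane is
\begin{equation}
{\cal P}=-\gamma\av{k\int_{-\infty}^{u}d\tilde u\,N^2(\tilde u)},
\qquad
\dot{\cal P}=-\gamma\av{(k\cdot v)\,k\,N^2}.
\label{Prad}
\end{equation}
By (\ref{invariance}) it is independent of the frame.
Since $N^2\le0$, the rate $\dot{\cal P}$ lies in the closed future light cone.

\subsection{The field momentum of a smeared charge}

Let $\varphi({\bf x})$ be a real, smooth, spherically symmetric function with compact support and unit integral.
Put $\varphi_\epsilon({\bf x})=\epsilon^{1-d}\varphi({\bf x}/\epsilon)$, and take the conserved current
\begin{equation}
j^\mu(t,{\bf x})=eV^\mu(t)\,\varphi_\epsilon\bigl({\bf x}-{\bf z}(t)\bigr)\,.
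\end{equation}
The square of the Fourier transform, $\psi(\omega)=\hat\varphi(\omega{\bf n})^2$, is an even Schwartz function with $\psi(0)=1$.

The retarded field is smooth.
At any time it coincides, outside a ball, with the field of the initial uniform motion.
Therefore $P_\epsilon^\mu=\int d^{d-1}x\,\Theta^{\mu0}$ converges for $d\ge4$, and
\begin{equation}
\frac{dP_\epsilon^\mu}{dt}=-f_\epsilon^\mu\,,
\qquad
f_\epsilon^\mu=\int d^{d-1}x\,F^{\mu\nu}j_\nu=\bar F^{\mu\nu}(z)\,V_\nu\,.
\label{conservation}
\end{equation}
Here $\bar F$ is the field strength of $\bar A=e\,\varphi_\epsilon*A$.

The spatial Fourier transform of the Green's function is $\theta(t)\sin(\omega t)/\omega$.
Under the average over ${\bf n}$, the product $\sin(\omega t)\,e^{i\omega{\bf n}\cdot{\bf x}}$ may be replaced by $\sin\omega(t-{\bf n}\cdot{\bf x})$, because their difference is odd in ${\bf n}$.
It follows that
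\begin{equation}
\bar A(x)=\int_{-\infty}^{x^0}d\tilde t\;V(\tilde t)\av{\kappa\bigl(k\cdot x-k\cdot z(\tilde t)\bigr)},
\label{Abar}
\end{equation}
where
\begin{equation}
\kappa(\xi)=g\int_0^\infty d\omega\,\omega^{d-3}\,\psi(\epsilon\omega)\sin\omega\xi\,.
\label{kappa}
\end{equation}
The function $\kappa$ is smooth and odd.
Repeated integration by parts gives $\kappa=O(\xi^{2-d})$ and $\kappa'=O(\xi^{1-d})$ at infinity.
We may thus differentiate (\ref{Abar}) under the integral sign.
The upper limit contributes nothing, since the average vanishes at $\tilde t=x^0$.

We now put $x=z(t)$.
The essential point is that, on a timelike curve, the condition $\tilde t<t$ is equivalent to $\tilde u<u$ for every $k$.
Retardation can therefore be imposed on each plane wave separately.
Using $Vd\tilde t=Jd\tilde u$ and integrating once by parts, we obtain
\begin{equation}
\bar F(z)=\av{k\wedge W},
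\qquad
W(u)=\int_0^\infty dx\,\kappa(x)\,J_1(u-x)\,.
\label{W}
\end{equation}
Equation (\ref{conservation}) becomes
\begin{equation}
dP_\epsilon=\av{\bigl[W-k\,(J\cdot W)\bigr]du}.
\label{exact}
\end{equation}
This relation is exact for every $\epsilon$.

We also need the initial value of $P_\epsilon$.
For motion with constant velocity ${\bf v}$, put $b={\bf n}\cdot{\bf v}$ and ${\bf w}={\bf v}-b{\bf n}$.
Up to a phase, the Fourier transform of $A^\mu$ is $e\hat\varphi_\epsilon V^\mu/[\omega^2(1-b^2)]$.
The transforms of the electric field and the magnetic two-form are then $ie\hat\varphi_\epsilon/[\omega(1-b^2)]$ times
$b{\bf w}-(1-b^2){\bf n}$ and ${\bf n}\wedge{\bf w}$, respectively.
With $\mu_0=g\int_0^\infty d\omega\,\omega^{d-4}\psi(\epsilon\omega)$, Parseval's formula gives
\[
P^0_\epsilon=\frac{\mu_0}{2}\av{1+\frac{(1+b^2)\,{\bf w}^2}{(1-b^2)^2}},
\qquad
{\bf P}_\epsilon=\mu_0\av{\frac{{\bf w}}{1-b^2}+\frac{b\,{\bf w}^2\,{\bf n}}{(1-b^2)^2}}.
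\]
On the other hand, $J=V/(1-b)$, so that
\[
J-\tfrac12\,kJ^2=\left(\frac12+\frac{{\bf w}^2}{2(1-b)^2}\,,\ \
\frac{{\bf w}}{1-b}-\frac{{\bf n}}{2}+\frac{{\bf w}^2\,{\bf n}}{2(1-b)^2}\right).
\]
Taking the part even in ${\bf n}$, we conclude that
\begin{equation}
P_\epsilon=\mu_0\av{J-\tfrac12\,kJ^2}\qquad(t\le t_0)\,.
\label{initial}
\end{equation}

\subsection{Removal of the cutoff}
\label{removal}

For a smooth function $h(u)$ which vanishes in the remote past, let
\[
K_\omega h=\int_0^\infty dx\,\sin(\omega x)\,h(u-x)\,.
\]
Integration by parts yields
\begin{equation}
K_\omega h=\int_0^\infty dx\,\frac{1-\cos\omega x}{\omega}\,h'(u-x)
=\frac h\omega-\frac{1}{\omega^2}\,K_\omega h''\,.
\label{K}
\end{equation}
We insert (\ref{kappa}) in (\ref{W}) and apply the last form of (\ref{K}) $q$ times.
The result is
\begin{equation}
W=\sum_{j=0}^{q-1}(-1)^j\mu_jJ_{2j+1}
+(-1)^qg\int_0^\infty d\omega\,\omega^{d-3-2q}\,\psi(\epsilon\omega)\,K_\omega J_{2q+1}\,,
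\label{W-expand}
\end{equation}
where
\begin{equation}
\mu_j=g\,\epsilon^{2j+3-d}\int_0^\infty d\omega\,\omega^{d-4-2j}\,\psi(\omega)\,,\qquad 0\le j\le q-1\,.
\label{mu}
\end{equation}

For even $d$, the last integral in (\ref{W-expand}) equals
\[
\int_0^\infty dx\,T_{\rm e}(x/\epsilon)\,J_{2q+1}(u-x)\,,
\qquad
T_{\rm e}(y)=\int_0^\infty d\omega\,\psi(\omega)\,\frac{\sin\omega y}{\omega}\,.
\]
The derivative $T_{\rm e}'$ is a Schwartz function, and $T_{\rm e}(\infty)=\pi/2$.
Hence $T_{\rm e}-\pi/2$ is integrable on $(0,\infty)$.
Replacing $T_{\rm e}$ by $\pi/2$ causes an error of at most $\epsilon\,\|T_{\rm e}-\pi/2\|_{L^1}\sup|J_{2q+1}|$, the supremum being taken over the past.

For odd $d$, the first form of (\ref{K}) turns the same integral into
\[
\int_0^\infty dx\,T_{\rm o}(x/\epsilon)\,J_{2q+2}(u-x)\,,
\qquad
T_{\rm o}(y)=\int_0^\infty d\omega\,\psi(\omega)\,\frac{1-\cos\omega y}{\omega}\,.
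\]
Now $T_{\rm o}'(y)=\int_0^\infty d\omega\,\psi\sin\omega y=1/y+O(y^{-3})$.
Therefore $T_{\rm o}-\ln y-C_\psi$ is integrable on $(0,\infty)$ for some constant $C_\psi$.
Replacing $T_{\rm o}$ by $\ln y+C_\psi$ again causes an error $O(\epsilon)$.

In both cases we arrive at
\begin{equation}
W=\sum_{j=0}^{q}(-1)^j\mu_jJ_{2j+1}+W_{\rm fin}+O(\epsilon)\,,
\label{W-final}
\end{equation}
with
\begin{align}
W_{\rm fin}&=(-1)^q\gamma\,J_{2q}\,, & \mu_q&=0 & &(d=2q+2)\,,
\label{Wfin-even}\\
W_{\rm fin}&=(-1)^qg\,LJ_{2q+1}\,, & \mu_q&=g\left[\ln(\ell/\epsilon)+C_\psi\right] & &(d=2q+3)\,.
\label{Wfin-odd}
\end{align}
The remainder vanishes for $t\le t_0$.
Its estimate is uniform in ${\bf n}$ and on bounded time intervals.

\subsection{Counterterms}

Any function $\Lambda(J_0,J_1,\ldots)$ of finitely many arguments defines a local, translation and reparametrization invariant action
\begin{equation}
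S[\Lambda]=-\av{\int du\,\Lambda}=-\int ds\av{(k\cdot v)\,\Lambda}.
\label{action}
\end{equation}
Introduce the Ostrogradsky momenta $E_i$ and the vector $\Pi[\Lambda]$:
\begin{equation}
E_i=\sum_{l\ge i}\Bigl(-\frac{d}{du}\Bigr)^{l-i}\frac{\partial\Lambda}{\partial J_l}\,,
\qquad
\Pi[\Lambda]=E_0-k\Bigl(\sum_{i\ge0}J_i\cdot E_i-\Lambda\Bigr).
\label{Pi}
\end{equation}
For $i\ge1$ we have $E_i'=\partial\Lambda/\partial J_{i-1}-E_{i-1}$.
The derivative of the last bracket therefore collapses to $J\cdot E_0'$, and
\begin{equation}
\Pi[\Lambda]'=E_0'-k\,(J\cdot E_0')\,.
\label{Piprime}
\end{equation}

A variation $\delta z$ of the world line changes $z$ at fixed $u$ by $\delta z-J\,(k\cdot\delta z)$.
For compactly supported variations this gives
\[
\delta S[\Lambda]=\av{\int du\,E_0'\cdot\bigl[\delta z-J\,(k\cdot\delta z)\bigr]}
=\int d\av{\Pi[\Lambda]}\cdot\delta z\,.
\]
Thus $\av{\Pi[\Lambda]}$ is the Noether momentum of $S[\Lambda]$.
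For example, $\Lambda=m\sqrt{J^2}$ gives the action $-m\int ds$ and the momentum $mv$.

For $\Lambda=\frac12J_j^2$ we have $E_i=(-1)^{j-i}J_{2j-i}$, and
\begin{equation}
\Pi_j\equiv\Pi\bigl[\tfrac12J_j^2\bigr]
=(-1)^j\Bigl[J_{2j}-k\sum_{i=0}^j(-1)^iJ_i\cdot J_{2j-i}\Bigr]+\tfrac12\,kJ_j^2\,.
\label{Pij}
\end{equation}
By (\ref{Piprime}), the $j$th term of (\ref{W-final}) contributes exactly $\mu_j\,d\av{\Pi_j}$ to (\ref{exact}).
For $t\le t_0$, all $\Pi_j$ with $j\ge1$ vanish, while (\ref{initial}) says that $P_\epsilon=\mu_0\av{\Pi_0}$.
No constant of integration is left over, and we obtain
\begin{equation}
P_\epsilon=\sum_{j=0}^q\mu_j\av{\Pi_j}+P_{\rm fin}+O(\epsilon)\,,
\qquad
P_{\rm fin}=\av{\int_{-\infty}^ud\tilde u\,\bigl[W_{\rm fin}-k\,(J\cdot W_{\rm fin})\bigr]}.
\label{Pfin}
\end{equation}

In odd dimensions we shall need one finite counterterm as well,
\begin{equation}
\Lambda_*=\tfrac14\,J_q^2\,\ln J^2\,,\qquad \Pi_*=\Pi[\Lambda_*]\,.
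\label{star}
\end{equation}
The term $p_{\rm c}$ in (\ref{main}) is defined by
\begin{equation}
p_{\rm c}=\av{\Pi[\Lambda_\epsilon]},
\qquad
\Lambda_\epsilon=\frac12\sum_{j=0}^q\mu_jJ_j^2-
\begin{cases}0, & d\ \text{even},\\ g\Lambda_*, & d\ \text{odd}.\end{cases}
\label{pc}
\end{equation}
To prove (\ref{main}), it remains to evaluate $P_{\rm fin}$.
This is done in Secs.~\ref{even-balance} and \ref{odd-balance}.

\subsection{The equation of motion for a dressed particle}

Let us see how (\ref{balance}) follows from (\ref{main}).
Choose a local, Poincar\'e and reparametrization invariant action $S_{\rm m}$, such as $-m\int ds$ with or without rigidity terms.
Denote its momentum by $p_{\rm m}$.
We assign to the bare particle the action $S_{\rm m}-S[\Lambda_\epsilon]$ and couple it to the field by $-\int d^dx\,j\cdot A$.
The counterterms are in general not Lorentz invariant, because the cutoff is not.

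In a smooth external field, the equation of motion of the bare particle is
\[
\frac{d}{dt}\,(p_{\rm m}-p_{\rm c})^\mu=f^\mu_\epsilon+e\,(\varphi_\epsilon*F^{\mu\nu}_{\rm ext})\,V_\nu\,.
\]
We substitute $f_\epsilon=-dP_\epsilon/dt$ and use (\ref{main}).
The counterterms cancel, and the limit $\epsilon\to0$ gives (\ref{balance}) with $f^\mu=eF_{\rm ext}^{\mu\nu}v_\nu$.

\section{SELF-INTERACTION IN EVEN DIMENSIONS}
\label{even}

\subsection{Local balance of energy-momentum}
\label{even-balance}

Let $d=2q+2$, and put
\begin{equation}
Q=\sum_{i=0}^{q-1}(-1)^iJ_i\cdot J_{2q-1-i}\,.
\end{equation}
On differentiation the sum telescopes: $Q'=J\cdot J_{2q}-(-1)^qJ_q^2$.
With (\ref{Wfin-even}) and $N=J_q$, this gives
\begin{equation}
W_{\rm fin}-k\,(J\cdot W_{\rm fin})=(-1)^q\gamma\,\bigl(J_{2q-1}-kQ\bigr)'-\gamma\,kN^2\,.
\label{split-even}
\end{equation}
The separation into bound and radiated parts thus takes place for each null direction.

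The bracket on the right of (\ref{split-even}) vanishes for $t\le t_0$.
Integrating, averaging, and comparing with (\ref{Prad}), we find $P_{\rm fin}=p_{\rm b}+{\cal P}$, with $p_{\rm b}$ given by (\ref{p-even}).
This proves (\ref{main}) for even $d$.

By (\ref{scaling}), the vector $J_{2q-1}-kQ$ is homogeneous of degree $-2q=2-d$.
Hence $p_{\rm b}$ is independent of the frame.
Since $p_{\rm c}$ contains only negative powers of $\epsilon$, the vector $p_{\rm b}$ is precisely the finite part of the integral of $\Theta^{\mu0}-\Theta_{\rm II}^{\mu0}$.
This is true in every frame and for every profile.

The self-force $-\dot p_{\rm b}-\dot{\cal P}$ agrees with Dirac's prescription.
Indeed, half the difference of the retarded and advanced fields is obtained from (\ref{W}) on replacing $\int_0^\infty$ by $\frac12\int_{-\infty}^\infty$.
As $\epsilon\to0$ we have $\frac12\kappa\to(-1)^q\gamma\,\delta^{(2q-1)}$, which reproduces (\ref{Wfin-even}).

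\subsection{${\mathbb R}_{1,3}$, ${\mathbb R}_{1,5}$, and ${\mathbb R}_{1,7}$}

The average (\ref{p-even}) is most easily taken in the instantaneous rest frame, where $k=v+n$ and $n\cdot v=0$.
Let $\bot$ be the projector orthogonal to $v$.
Odd moments of $n$ vanish, and
\begin{equation}
\av{n^{\mu_1}\cdots n^{\mu_{2r}}}=\frac{(-1)^r}{(d-1)(d+1)\cdots(d+2r-3)}
\sum_{\rm pairings}\bot^{\mu_1\mu_2}\cdots\bot^{\mu_{2r-1}\mu_{2r}}\,.
\label{moments}
\end{equation}
Write $v_i=d^iv/ds^i$, $v_{ij}=v_i\cdot v_j$, and $c_i=k\cdot v_i$.
We apply $(k\cdot v)^{-1}d/ds$ repeatedly to $J$ and then put $k\cdot v=1$:
\begin{align*}
J_1&=v_1-c_1v\,,\\
J_2&=v_2-3c_1v_1+(3c_1^2-c_2)\,v\,,\\
J_3&=v_3-6c_1v_2+(15c_1^2-4c_2)\,v_1-(15c_1^3-10c_1c_2+c_3)\,v\,.
\end{align*}
The Gaussian units of \cite{Kosyakov2018} are reached by $e^2\to\Omega_{d-2}\,e^2$, which turns $\gamma$ into $e^2/[(2q-1)!!]^2$.

For $d=4$ we have $Q=-c_1$, and
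\[
p_{\rm b}=-\gamma\av{a+n\,(n\cdot a)}=-\tfrac23\,\gamma a\,.
\]
This is Teitelboim's result.

For $d=6$,
\[
Q=-4v_{12}+8v_{11}c_1-12c_1^3+9c_1c_2-c_3\,,
\]
where $c_1=n\cdot v_1$, $c_2=n\cdot v_2-v_{11}$, and $c_3=n\cdot v_3-3v_{12}$.
By (\ref{moments}),
\[
\av{J_3}=v_3+v_{11}v_1+v_{12}v\,,
\qquad
\av{kQ}=\tfrac15\,v_3-\tfrac{29}{35}\,v_{11}v_1-\tfrac{11}{5}\,v_{12}v\,.
\]
Therefore
\begin{equation}
p_{\rm b}=\frac45\,\gamma\left(\ddot a+\frac{16}{7}\,a^2a+2\,\frac{da^2}{ds}\,v\right).
\label{six}
\end{equation}
With $\gamma=e^2/9$, this is the momentum found in \cite{Kosyakov2018,Kosyakov1999} from the orthogonality requirement.

For $d=8$ that requirement leaves two of the nine coefficients free \cite{MM2}.
As an illustration, we record what (\ref{p-even}) and (\ref{moments}) give when the recursion is continued up to $J_5$:
\begin{align}
p_{\rm b}=-\gamma\Bigl[\,&\tfrac67\,v_5+6v_{11}v_3+\tfrac{1154}{63}\,v_{12}v_2
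+\bigl(\tfrac{90}{7}\,v_{13}+\tfrac{568}{63}\,v_{22}+\tfrac{9682}{693}\,v_{11}^2\bigr)v_1
\nonumber\\
&+\bigl(\tfrac{36}{7}\,v_{14}+\tfrac{54}{7}\,v_{23}+\tfrac{3224}{63}\,v_{11}v_{12}\bigr)v\Bigr].
\end{align}

\subsection{Newton's second law and the two momenta}

It was noticed in \cite{Kosyakov2018,Kosyakov1999} that the six-dimensional equation of motion can also be written in Newtonian form, but with a momentum different from that in the balance equation.
Such a form exists for every even $d$, for an algebraic reason.

By (\ref{Prad}) and (\ref{moments}), $\dot{\cal P}=\sum_i\lambda_iv_i$, where the $\lambda_i$ are polynomials in the scalars $v_{jl}$.
Moving the derivatives from $v$ to the coefficients, we get
\begin{equation}
\dot{\cal P}=\dot\sigma+v\sum_i(-1)^i\frac{d^i\lambda_i}{ds^i}\,,
\qquad
\sigma=\sum_{i\ge1}\sum_{l=0}^{i-1}(-1)^l\,\frac{d^l\lambda_i}{ds^l}\,v_{i-1-l}\,.
\end{equation}
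Both sides of (\ref{balance}) are orthogonal to $v$.
For $\dot p_{\rm m}$ this follows from reparametrization invariance, and for $\dot p_{\rm b}+\dot{\cal P}$ from (\ref{split-even}) and $k\cdot J=1$.
Hence (\ref{balance}) is equivalent to its projection,
\begin{equation}
\bot\left[\frac{d}{ds}\,(p_{\rm m}+p_{\rm b}+\sigma)-f\right]=0\,.
\end{equation}

For $d=4$ the rate $\dot{\cal P}$ is parallel to $v$, and $\sigma=0$.
For $d=6$, Eq.~(\ref{Prad}) gives $\lambda_1=-\frac37\gamma\,da^2/ds$ and $\lambda_2=\frac{6}{35}\gamma a^2$, whence
\[
p_{\rm b}+\sigma=\gamma\left(\frac45\,\ddot a+2a^2a+\frac{da^2}{ds}\,v\right).
\]
This is the field part of the second momentum of \cite{Kosyakov2018}.
The two momenta differ because the radiation carries spatial momentum in the rest frame of the charge.

\section{SELF-INTERACTION IN ODD DIMENSIONS}
\label{odd}

\subsection{Local balance of energy-momentum}
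\label{odd-balance}

Let $d=2q+3$, and assume for the moment that $q\ge1$.
The self-force (\ref{Wfin-odd}) involves the kernel $\ln x$, whereas the radiation (\ref{N}) involves the kernel $x^{-1/2}$.
The two are connected by the identity
\begin{equation}
\Bigl(\frac{\partial}{\partial x}+\frac{\partial}{\partial y}\Bigr)\ln\bigl(\sqrt x+\sqrt y\bigr)=\frac{1}{2\sqrt{xy}}\,.
\label{kernel}
\end{equation}
This is the reason for introducing the functional $B$ of Eq.~(\ref{B}).
Double integrals over the past play a similar role, as stored energies, in the theory of materials with memory \cite{Deseri}.

When acting on the product $J_{q+1}(u-x)\cdot J_{q+1}(u-y)$, the derivative $d/du$ equals $-\partial_x-\partial_y$.
We differentiate (\ref{B}) and integrate by parts.
This is legitimate because the product vanishes for large $x$ or $y$, and the singularities of the kernels are integrable.
Each of the edges $x=0$ and $y=0$ contributes $\frac12J_{q+1}\cdot LJ_q$.
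By (\ref{kernel}), the remaining double integral factorizes.
Thus
\begin{equation}
B'=J_{q+1}\cdot LJ_q+\frac{\pi}{2}\,N^2\,.
\label{Bprime}
\end{equation}

Since $(LJ_i)'=LJ_{i+1}$, we also have the telescoping identity
\begin{equation}
\Bigl[\,\sum_{i=0}^q(-1)^iJ_i\cdot LJ_{2q-i}\Bigr]'=J\cdot LJ_{2q+1}+(-1)^qJ_{q+1}\cdot LJ_q\,.
\label{telescope}
\end{equation}
The terms $J_{q+1}\cdot LJ_q$ cancel in the derivative of the vector $\beta$ defined in (\ref{p-odd}).
Using (\ref{Wfin-odd}) and $\gamma=\pi g/2$, we find
\begin{equation}
W_{\rm fin}-k\,(J\cdot W_{\rm fin})=g\,\beta'-\gamma\,kN^2\,.
\label{split-odd}
\end{equation}

For $t\le t_0$ we have $\beta=0$.
Hence $P_{\rm fin}=g\av\beta+{\cal P}$.
We add $g\av{\Pi_*}$ to the first term and subtract it from the counterterms, as prescribed by (\ref{p-odd}) and (\ref{pc}).
This proves (\ref{main}) for odd $d\ge5$.

\subsection{Lorentz covariance}
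\label{covariance}

The logarithms prevent $\beta$ from being homogeneous in $k$.
Under $k\to\lambda k$ the variables $x$ and $y$ are rescaled along with $u$.
Since $\int_0^\infty dx\,J_{i+1}(u-x)=J_i$ for $i\ge1$, we obtain
\[
LJ_i\to\lambda^{-i-1}\left(LJ_i+J_i\ln\lambda\right),
\qquad
B\to\lambda^{-2q-2}\left(B+\tfrac12J_q^2\ln\lambda\right).
\]
Comparison with (\ref{Pij}) shows that
\begin{equation}
\beta\to\lambda^{2-d}\left(\beta+\Pi_q\ln\lambda\right).
\label{anomaly}
\end{equation}

This defect is cancelled by $\Pi_*$.
It follows from (\ref{scaling}) and (\ref{Pi}) that $\Pi[\Lambda]$ evaluated at $\lambda k$ equals $\Pi[\tilde\Lambda]$ evaluated at $k$, where
$\tilde\Lambda(J_0,J_1,\ldots)=\lambda\,\Lambda(\lambda^{-1}J_0,\lambda^{-2}J_1,\ldots)$.
For the function (\ref{star}),
\[
\tilde\Lambda_*=\lambda^{2-d}\left(\Lambda_*-\tfrac12J_q^2\ln\lambda\right).
\]
Since $\Pi[\Lambda]$ is linear in $\Lambda$,
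\begin{equation}
\Pi_*\to\lambda^{2-d}\left(\Pi_*-\Pi_q\ln\lambda\right).
\label{anomaly2}
\end{equation}
The sum $\beta+\Pi_*$ is therefore homogeneous of degree $2-d$.
It is built covariantly from $k$ and the world line.
By (\ref{invariance}), $p_{\rm b}$ is independent of the frame.

Replacing $\ell$ by $\tilde\ell$ adds $-g\ln(\tilde\ell/\ell)\av{\Pi_q}$ to $p_{\rm b}$.
The action $S[\frac12J_q^2]$ is Lorentz invariant, because $J_q^2\,du$ has degree $2-d$.
A change of scale is thus absorbed by a change of one coupling constant in $S_{\rm m}$.

To illustrate, take $d=5$.
In the rest frame $\av{J_1^2}=\frac34a^2$, so that the running constant is the coefficient of the rigidity term $\int ds\,a^2$.
In the same frame, Eq.~(\ref{Pi}) gives $\Pi_*=c_1a-\frac12\,n\,(a^2-c_1^2)$, which is odd in $n$ and averages to zero.
The bound momentum in five dimensions is then
\begin{equation}
p_{\rm b}=\frac{e^2}{8\pi^2}\av{-LJ_2+k\left(v\cdot LJ_2-J_1\cdot LJ_1+B\right)},
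\end{equation}
the average being taken in the instantaneous rest frame.

\subsection{A dressed particle in uniform motion}

In even dimensions $p_{\rm b}$ vanishes on any straight segment of the world line.
We now show that the situation is different for odd $d\ge5$.

Let $z(s)$ be an interior point of a straight segment, and work in the rest frame.
Then $J=v$, $J_i=0$ for $i\ge1$, and $\Pi_*=0$.
The square bracket in (\ref{p-odd}) reduces to $LJ_{2q}-k\,(v\cdot LJ_{2q})$, which is orthogonal to $v$.
The bound energy in the rest frame is therefore
\begin{equation}
v\cdot p_{\rm b}=g\av B\,.
\label{rest}
\end{equation}

We insert in (\ref{B}) the representation
\[
\ln\frac{\sqrt x+\sqrt y}{\sqrt\ell}=\int_0^\infty\frac{d\zeta}{\zeta}\left[e^{-\zeta\sqrt\ell}-e^{-\zeta(\sqrt x+\sqrt y)}\right].
\]
For fixed $x$ and $y$ the integrand has a constant sign, and the logarithm is locally integrable, so the order of integration may be changed.
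The first exponential drops out, because $\int_0^\infty dx\,J_{q+1}(u-x)=J_q=0$.
Hence
\begin{equation}
B=-\int_0^\infty\frac{d\zeta}{\zeta}\,M^2(\zeta)\,,
\qquad
M(\zeta)=\int_0^\infty dx\,e^{-\zeta\sqrt x}\,J_{q+1}(u-x)\,.
\end{equation}
Since $k\cdot M=0$, we have $B\ge0$.

Suppose that $\av B=0$.
By continuity $B=0$ for all $k$, so that $M(\zeta)$ is parallel to $k$ for all $\zeta$.
The Laplace transform in $\sqrt x$ is injective.
Therefore $J_{q+1}$ is parallel to $k$ throughout the past, and so, after $q+1$ integrations, is $J-J_{\rm in}$.
Every past velocity then lies in the plane spanned by $v_{\rm in}$ and $k$, whatever $k$ may be.
It must equal $v_{\rm in}$.
We have proved that
\begin{equation}
v\cdot p_{\rm b}>0
\label{positive}
\end{equation}
for a uniformly moving charge, unless it has never been accelerated.
This excess of rest energy does not depend on $\ell$.

Assume next that the charge is kept in uniform motion from some instant on.
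In its rest frame $u=s+O(1)$, and $J_1(u-x)$ is supported where $x=s+O(1)$.
We integrate (\ref{B}) by parts $q$ times in each variable.
The new kernel is homogeneous of degree $-2q$, and hence $B=O(s^{-2q})$ as $s\to\infty$.
On the straight part, Eq.~(\ref{Bprime}) reduces to $B'=\pi N^2/2$.
Consequently,
\begin{equation}
v\cdot p_{\rm b}(s)=-\gamma\int_s^\infty d\tilde s\av{N^2}=v\cdot\bigl[{\cal P}(\infty)-{\cal P}(s)\bigr].
\label{future}
\end{equation}
The excess is exactly the energy which has yet to be radiated.

From (\ref{far}) we have $N=(J-J_{\rm in})\,s^{-\alpha}/\Gamma(1-\alpha)+O(s^{-\alpha-1})$.
Let ${\bf v}_{\rm in}$ be the initial velocity measured in the final rest frame.
Then (\ref{future}) gives
\begin{equation}
v\cdot p_{\rm b}=\frac{\gamma\,s^{3-d}}{(d-3)\,\Gamma^2(2-d/2)}
\av{\frac{{\bf v}_{\rm in}^2-({\bf n}\cdot{\bf v}_{\rm in})^2}{(1-{\bf n}\cdot{\bf v}_{\rm in})^2}}+O(s^{2-d})\,.
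\label{decay}
\end{equation}

Two conclusions follow.
First, the memory in (\ref{p-odd}) cannot be removed by a different choice of local counterterms.
Any function of $v$ and finitely many of its derivatives is constant on a straight segment, whereas $v\cdot p_{\rm b}$ is positive and tends to zero.

Second, the same integration by parts gives $LJ_{2q}=O(s^{-2q})$, so that the whole vector $p_{\rm b}$ tends to zero.
Integrating (\ref{balance}), we obtain
\begin{equation}
\int_{-\infty}^\infty ds\,f=p_{\rm m}(\infty)-p_{\rm m}(-\infty)+{\cal P}(\infty)\,.
\end{equation}
For any relativistic motion which begins and ends uniformly, the total impulse of the self-force thus equals minus the radiated momentum.

\subsection{${\mathbb R}_{1,2}$}

For $d=3$ even a static charge has infinite field energy at large distances, so that $P_\epsilon$ does not exist.
The force $f_\epsilon$ does exist.
It is still given by (\ref{conservation}) and (\ref{W}), because $\kappa'=O(\xi^{-2})$ makes the integral for $\bar F$ convergent.

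Section~\ref{removal} and Eqs.~(\ref{Bprime})--(\ref{split-odd}) use only the vanishing of $J_1,J_2,\ldots$ in the remote past.
They remain valid for $q=0$.
The one change occurs in Sec.~\ref{covariance}, where now $\int_0^\infty dx\,J_1(u-x)=J-J_{\rm in}$.
The coefficient of $\ln\lambda$ in (\ref{anomaly}) becomes
\[
(J-J_{\rm in})-k\,J\cdot(J-J_{\rm in})+\tfrac12\,k\,(J-J_{\rm in})^2=\Pi_0-\Pi_{0,\rm in}\,.
\]
In view of (\ref{anomaly2}), the covariant bound momentum is
\begin{equation}
p_{\rm b}=\frac{e^2}{2\pi}\av{\beta+\Pi_*-\Pi_{*,\rm in}}.
\end{equation}
With this definition,
\[
-f_\epsilon=\frac{d}{dt}\left(p_{\rm c}+p_{\rm b}+{\cal P}\right)+O(\epsilon)\,,
\]
which is all that the derivation of (\ref{balance}) requires.
The local balance between the dressed particle and radiation therefore holds in every dimension $d\ge3$.

\end{document}
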